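\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage{amsfonts,amssymb}

\title{Hochschild cochains of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}

\newcommand{\eps}{\varepsilon}
\newcommand{\gL}{\Lambda}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{notat*}{Notations}

\begin{document}

\begin{abstract}
We classify the Hochschild cochain complexes of gentle algebras up to
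quasi-isomorphism of $B_\infty$-algebras; in particular, they depend only
on the invariant of Avella-Alaminos and Geiss. In characteristic zero we
show that the Hochschild dg Lie algebra is formal, with exactly four
families of exceptions.
\end{abstract}

\maketitle

A gentle algebra is a finite-dimensional quadratic monomial algebra whose
quiver and relations can be encoded by a ribbon graph. Avella-Alaminos
and Geiss~\cite{AG} attached to such an algebra $\gL$ a function
$\phi_\gL:\bN^2\to\bN$ which is preserved by derived equivalences. It is
now understood to record the boundary data of a marked surface with a
line field. In positive genus, further invariants of the line field are
needed to determine the derived equivalence class~\cite{APS,LP,Opper19}.

Ladkani~\cite{Ladkani} expressed the dimensions of the Hochschild
cohomology groups $\HH^i(\gL)$ through $\phi_\gL$. The cup product and the
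Gerstenhaber bracket were subsequently computed in~\cite{CSS,CSSS,RR},
and for graded gentle algebras in~\cite{BSSWW,Opper26}. These operations
come from the Hochschild cochain complex $C(\gL)$. With its cup product
and braces this complex is a \emph{brace algebra}~\cite{GV}, a special
kind of $B_\infty$-algebra, whose homotopy type is again a derived
invariant~\cite{Keller}. The underlying dg Lie algebra $C(\gL)[1]$ governs
the deformations of $\gL$.

Less is known at the level of cochains. The dg Lie structure was
transferred to Bardzell's complex and studied there in~\cite{MRRS,RRB}.
Opper~\cite{Opper25} proved formality as an associative dg algebra in the
smooth and proper case, and Bocklandt and van de Kreeke~\cite{BK} proved
dg Lie formality for certain infinite-dimensional gentle
$A_\infty$-algebras. On the other hand, Wong~\cite{Wong} showed that
$C(\gL)[1]$ is not formal for the dual numbers. Li, Liu and
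Meng~\cite{LLM} treated skew-gentle algebras of type $A_n$, and asked for
which gentle and skew-gentle algebras $C(\gL)[1]$ is homotopy abelian,
formal, or not formal.

In this note we show that $\phi_\gL$ determines the entire brace algebra
$C(\gL)$ up to quasi-isomorphism, we find exactly how much of $\phi_\gL$
can be recovered from it, and we answer the question of~\cite{LLM} for all
gentle algebras.

\begin{notat*}
Gentle algebras are connected and finite-dimensional over a field $K$. We
write $\chi(Q)=|Q_0|-|Q_1|$ for a quiver $Q$, and $Q_\gL$ for the quiver of
$\gL$. Put $\nu(m)=2$ if $m$ is odd and $\ch K\ne2$, put $\nu(m)=1$
otherwise, and set
\[
\bar\phi_\gL(d)=\sum_{m\,:\,\nu(m)m=d}\phi_\gL(0,m).
\]
We call $\gL$ \emph{tight} if $\phi_\gL(n,m)=0$ whenever $n\ge2$. The
indicator function of $(n,m)$ is denoted by $[n,m]$. For brace algebras,
$C\simeq C'$ means that they are joined by a zigzag of quasi-isomorphisms
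strictly preserving the cup product and all the braces.
\end{notat*}

\begin{theorem}\label{t:brace}
For gentle algebras $\gL$ and $\gL'$ over any field, the following are
equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $C(\gL)\simeq C(\gL')$;
\item $\HH^*(\gL)$ and $\HH^*(\gL')$ are isomorphic Gerstenhaber algebras;
\item either $\phi_\gL=\phi_{\gL'}$, or neither algebra is tight and
\[
\chi(Q_\gL)=\chi(Q_{\gL'}),\qquad
\phi_\gL(1,-)=\phi_{\gL'}(1,-),\qquad
\bar\phi_\gL=\bar\phi_{\gL'}.
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
Thus the additional derived invariants in positive genus cannot be
detected by the $B_\infty$-structure. The implication
(iii)$\Rightarrow$(i) and the next corollary hold, with the same proof,
for finite-dimensional graded gentle algebras.
\end{remark*}

The proof produces an explicit model, which gives the following.

\begin{cor}\label{c:model}
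If $\gL$ is not tight, then $C(\gL)\simeq B$ for a brace algebra $B$ with
zero differential.
\end{cor}

For tight algebras even the dg Lie algebra need not be formal, but the
exceptions can be listed.

\begin{theorem}\label{t:formal}
Let $\gL$ be a gentle algebra and $\ch K=0$. The dg Lie algebra $C(\gL)[1]$
is not formal if and only if $\phi_\gL$ is one of the following, for some
$r\ge0$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $[1,0]+[0,1]+r\,[0,2]$;
\item $2\,[1,1]+(r+1)\,[0,2]$;
\item $[1,0]+[1,2]+(r+1)\,[0,2]$;
\item $2\,[1,0]+[0,4]+r\,[0,2]$.
\end{enumerate}
\end{theorem}

Wong's example is case (a) with $r=0$. In the remaining corollaries
$\ch K=0$.

\begin{cor}\label{c:smooth}
$C(\gL)[1]$ is formal for every gentle algebra $\gL$ of finite global
dimension.
\end{cor}

\begin{cor}\label{c:abelian}
$C(\gL)[1]$ is homotopy abelian if and only if either $\phi_\gL(n,m)=0$
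whenever $n\le1$, or $\sum_{n,m}\phi_\gL(n,m)=1$.
\end{cor}

Theorem~\ref{t:formal} also covers the gentle algebras $\gL_T$ attached
in~\cite{ABCP} to triangulations $T$ of unpunctured surfaces, among them
the cluster-tilted algebras of type $\widetilde A$. Their cycles with
full relations come from internal triangles, so $\phi_{\gL_T}(0,m)=0$ for
$m\ne3$.

\begin{cor}
$C(\gL_T)[1]$ is formal for every such triangulation $T$.
\end{cor}

The rest of the note contains the proofs. They rest on the grading of
$C(\gL)$ by $H_1(Q_\gL,\bZ)$, for which the cohomology is supported on
multiples of the boundary classes. A linear relation among the classes
that occur exists only when $\gL$ is tight.

\subsection*{Ribbon graphs and weights}

We need to allow gradings. Let $A=KQ/I$ be a gentle algebra whose arrows
$a$ have degrees $|a|\in\bZ$, viewed as a dg algebra with zero
differential. Paths are composed from left to right. A path also stands
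for the sum of its arrows in $\bZ^{Q_1}$, and we extend $|\cdot|$ linearly.

We recall the description of $A$ by a connected graph $\Gamma$ with a
linear order on the half-edges at each vertex~\cite{LP,OPS}. The vertices
of $Q$ are the edges of $\Gamma$, the arrows are the corners between
consecutive half-edges, and the non-zero paths are those running around a
single vertex $v$ of $\Gamma$. Let $P_v$ be the longest of them. Closing
the linear order to a cyclic one adds a \emph{marked} corner at $v$ and
makes $\Gamma$ a ribbon graph, say of genus $g$ with $b$ faces. If the
corners of a face $F$ are the marked corners at $v_1,\dots,v_n$ and the
arrows $a_1,\dots,a_k$, put
\[
n_F=n,\qquad w_F=\sum_iP_{v_i}-\sum_ja_j,\qquad m_F=k+|w_F|.
\]
Then $\phi_A(n,m)$ is the number of faces with $(n_F,m_F)=(n,m)$. The
graphs $Q$ and $\Gamma$ are homotopy equivalent, and the
$w_F\in H_1(Q,\bZ)$ are the boundary classes of the thickened surface.
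Hence their sum is zero and any $b-1$ of them extend to a basis; they form
a basis if $g=0$. Counting corners gives
\begin{equation}\label{e:euler}
\sum_F(m_F-n_F-2)=4g-4 .
\end{equation}
We put $\nu_F=\nu(m_F)$ if $n_F=0$, and $\nu_F=1$ if $n_F=1$.

The first lemma combines results of~\cite{HKK,Keller,LP}.

\begin{lemma}\label{l:graph}
Let $\Gamma'$ be another such graph of genus $g$, with a bijection between
the faces of $\Gamma$ and $\Gamma'$ preserving the numbers $n_F$. Then its
algebra $A'$ has a grading with the same numbers $m_F$ such that
$C(A)\simeq C(A')$.
\end{lemma}

\begin{proof}
Thicken $\Gamma$ and push each vertex to the boundary through its marked
corner, so that the edges become arcs on a marked surface. Suppose first
that all $n_F\ge1$. By~\cite[\S3]{HKK} and~\cite[\S3]{LP}, the grading
comes from a line field with boundary winding numbers $n_F-m_F$, and the
arcs form a generator of the partially wrapped Fukaya category with
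endomorphism algebra $A$. An orientation-preserving homeomorphism places
$\Gamma'$ on the same marked surface. Its arcs form another generator,
whose endomorphism algebra is $A'$ with a grading as required.

In general, first attach a leaf inside each face with $n_F=0$, in both
graphs. Then $A$ and $A'$ are the endomorphism algebras of the old arcs.
These generate the same thick subcategory, because an old arc of either
graph is homotopic to a path of old arcs of the other, and so is a twisted
complex built from them~\cite[\S4.1]{HKK}. Thus $A$ and $A'$ are derived
Morita equivalent. By~\cite{Keller} their Hochschild complexes are joined
by restriction maps which are quasi-isomorphisms, and such maps preserve
all the operations.
\end{proof}

From now on $C(A)$ denotes the normalized complex relative to $E=KQ_0$,
namely $\prod_n\Hom_{E^e}((A/E)^{\otimes_En},A)$, which is a
quasi-isomorphic brace subalgebra of the full one. The elementary cochain
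$(u_1|\cdots|u_n\mapsto u)$ given by paths $u_i,u$ has \emph{arity} $n$,
\emph{weight} $w=u-\sum u_i\in H_1(Q,\bZ)$ and degree $n+|w|$. No arrow
occurs twice in a non-zero path, so every coordinate of a weight is at
most $1$. The weight spaces $C(A)_w$ are finite-dimensional, $C(A)$ is
their product in each degree, and all operations add weights. So each
submonoid $M\subseteq H_1(Q,\bZ)$ gives a brace subalgebra
$C(A)_M=\prod_{w\in M}C(A)_w$. If $e$ is a sum of vertices, restriction
$C(A)\to C(eAe)$ is a surjective morphism preserving weights.

Fix a spanning tree of $Q$. Let $\ft\cong H^1(Q,K)$ be the space of
derivations $\tau$ which multiply each arrow by a scalar and vanish on the
tree. Then $[\tau,f]=\langle\tau,w\rangle f$ and $[1,f]=0$ for
$f\in C(A)_w$.

\begin{lemma}\label{l:regrade}
Let $A'$ be $A$ with the grading $|\cdot|+\delta$. There are isomorphisms
$C(A)_w\to C(A')_w$ of degree $\delta(w)$, for all $w$ with $\delta(w)$
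even, which respect all the operations.
\end{lemma}

\begin{proof}
Multiply $(u_1|\cdots|u_n\mapsto u)$ by
$\sigma(u_1,\dots,u_n)=(-1)^{\sum_{i<j}\delta(u_i)|u_j|}$. When a cochain of
weight $w$ with $\delta(w)$ even is inserted in the $i$-th slot of another,
these signs change the result by $(-1)^{|w|\sum_{j<i}\delta(u_j)}$. This is
the ratio of the Koszul signs for the two gradings, so insertions are
preserved. The multiplication becomes $(u,u')\mapsto\sigma(u,u')uu'$, and
rescaling each path $a_1\cdots a_n$ by $\sigma(a_1,\dots,a_n)$ turns it back
into the original one. All operations are built from insertions and the
multiplication, with signs depending only on arities and parities.
\end{proof}

The next lemma is the known additive computation
\cite{BSSWW,CSSS,Ladkani,Opper26}. We recall the argument in order to
keep track of the weights.

\begin{lemma}\label{l:hh}
The cohomology of $\bigoplus_wC(A)_w$ is the direct sum of
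$K1\oplus\ft$, in weight $0$, and the lines spanned by the following
classes attached to faces:
\begin{itemize}
\item if $n_F=1$, a class $y_F$ of weight $w_F$ and degree $m_F$;
\item if $n_F=0$, for each positive multiple $k$ of $\nu_F$, two classes of
weight $kw_F$ and degrees $km_F$ and $km_F+1$.
\end{itemize}
\end{lemma}

\begin{proof}
An \emph{antipath} is a path in which any two consecutive arrows form a
relation. Restricting cochains to antipaths is a quasi-isomorphism onto
Bardzell's complex~\cite{Bardzell}. Its basis consists of the pairs
$(\gamma,u)$ of an antipath and a parallel non-zero path. The differential
of a pair is a signed sum of those extensions $(a\gamma,au)$ and
$(\gamma a,ua)$ by an arrow which are again pairs. There are direct
summands of three kinds.

The pairs $(e,e)$ and $(a,a)$, for vertices $e$ and arrows $a$, form the
cochain complex of $Q$.

For $n_F=0$ and $k\ge1$, the pairs $(\gamma,e)$ and $(\gamma a,a)$ with
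$\gamma$ going $k$ times around $F$ form the cochain complex of a polygon
with a local system of rank one. Moving an arrow $a$ across $\gamma$ costs
the sign $(-1)^{(1-|a|)km_F}$, so the monodromy is $(-1)^{km_F}$.

Every other pair reduces, by deleting common first and last arrows, to a
unique pair $(\gamma,u)$ having none. By gentleness, $(\gamma,u)$ has at
most one extension on each side, the two can be performed together if both
exist, and no pair extends twice on the same side. The resulting summand
has dimension $1$, $2$ or $4$, and is acyclic in the last two cases. It has
dimension $1$ exactly when $u=P_v$ and $\gamma$ consists of the other
corners of a face whose only marked corner is at $v$.
\end{proof}

Let $D_m=K[\eps]/(\eps^2)$ with $|\eps|=1-m$. Write $t^k$ and $t^k\partial$
for the cochains of arity $k$ on $D_m$ with values $1$ and $\eps$. Let
$T_m=C(D_m)_M$, where $M$ is generated by $-\nu(m)\eps$. Its weight spaces
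have the bases $t^k,t^{k+1}\partial$ with $\nu(m)\mid k$, so its
differential is zero by Lemma~\ref{l:hh}. With suitable signs, its product
and bracket are those of polyvector fields in the variable $t$.

By Lemma~\ref{l:graph} we may replace $\Gamma$ by the following
\emph{standard} graph. Choose a face $F_0$ with $n_{F_0}$ maximal. At a
vertex $v_{F_0}$ place successively $g$ pairs of loops, each in the order
$\ell\ell'\ell\ell'$; a loop $\ell_F\ell_F$ for each face with $n_F=0$; and,
for each $F\ne F_0$ with $n_F\ge1$, an edge $s_F$ to a new vertex $v_F$
carrying a loop in the order $\ell_Fs_F\ell_F$. Finally append $n_F-1$
leaves at the end of the order at each $v_F$.

For a loop $\ell$ of the standard graph, the path $\eps_\ell$ between its
half-edges satisfies $e_\ell Ae_\ell=K[\eps_\ell]/(\eps_\ell^2)$. These
$1-\chi(Q)$ paths form a basis of $H_1(Q,\bZ)$. Write
$\eps_F=\eps_{\ell_F}$. If $n_F=1$ and $F\ne F_0$, then $w_F=\eps_F$ and
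$y_F$ is represented by the cochain $\eps_F$ of arity $0$. If $n_F=0$, then
$\eps_F$ is an arrow and $w_F=-\eps_F$. The pairs of weight $kw_F$ with
$k\ge1$ consist of powers of $\eps_F$, so
\begin{equation}\label{e:res}
\text{the restriction }\rho_F:C(A)\to C(D_{m_F})
\text{ is a quasi-isomorphism in weights }kw_F,\ k\ge1.
\end{equation}
This holds in any graph in which $F$ has a single corner. The classes
attached to $F$ can therefore be taken to be $x_F^k$ and $x_F^k\theta_F$
for $k\ge1$, where $x_F$ restricts to $t^{\nu_F}$ and $\theta_F\in\ft$ fixes
$\eps_F$ and kills the other arrows. Their products and brackets are
computed in $T_{m_F}$.

Call an ungraded $\gL$ \emph{exceptional} if it is tight with $g=0$ and
$b=2$. By~\eqref{e:euler} this means that $\phi_\gL$ is $[1,0]+[0,1]$,
$2[1,1]$ or $[1,0]+[1,2]$. If $A$ is any graded gentle algebra with
$b\ge3$, or if it replaces a non-exceptional $\gL$, then in cohomology
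\begin{equation}\label{e:orth}
\begin{gathered}
\text{classes attached to different faces have zero product and bracket,}\\
\ft\cdot\ft=0,\qquad\ft\cdot y_F=0,\qquad y_F^2=0,\qquad[y_F,y_F]=0
\end{gathered}
\end{equation}
(compare~\cite{CSSS,Opper26}). Indeed, Lemma~\ref{l:hh} offers no class of
the required weight and degree. This is immediate unless $\gL$ is tight
with $b\le2$. Then $g\ge1$, and one uses that~\eqref{e:euler} gives
$\sum m_F\ge5$ if $b=2$, and $m_F=4g-1\ge3$ if $b=1$.

\subsection*{Proof of Theorem~\ref{t:brace}}

The implication (i)$\Rightarrow$(ii) is clear. For the others, replace
$\gL,\gL'$ by graded algebras $A,A'$ with standard graphs.

\medskip
\noindent(iii)$\Rightarrow$(i).
Suppose that $\phi_\gL=\phi_{\gL'}$. The genera agree by~\eqref{e:euler}, so
we may take $A$ and $A'$ to be the same algebra with two gradings, which
agree on the subgroup $M$ generated by the $w_F$. Lemmas~\ref{l:regrade}
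and~\ref{l:hh} give
\[
C(A)\simeq C(A)_M\cong C(A')_M\simeq C(A').
\]

Now let $\gL$ be not tight, so that $n_{F_0}\ge2$. Let $M$ be the monoid
generated by the $\nu_Fw_F$ with $n_F\le1$. These are multiples of distinct
basis vectors $\eps_\ell$, so $0$ is the only invertible element of $M$. For
each loop $\ell$, let $B_\ell$ be the part of $C(e_\ell Ae_\ell)$ with
weights in $M$. It equals
\begin{itemize}
\item $T_{m_F}$, if $\ell=\ell_F$ and $n_F=0$;
\item the span of $1$, $t\partial$ and $\eps$ with $|\eps|=m_F$, if
$\ell=\ell_F$ and $n_F=1$;
\item the span of $1$ and $t\partial$ otherwise, which does not depend on
$|\eps_\ell|$ by Lemma~\ref{l:regrade}.
\end{itemize}
Each $B_\ell$ has zero differential, and taking the coefficient of $1$ is a
morphism of brace algebras $B_\ell\to K$. Let $B$ be the fibre product of
all the $B_\ell$ over $K$.

Let $C'\subseteq C(A)_M$ consist of the cochains whose weight zero
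component lies in $K1$ in arity $0$, and vanishes on the arrows of the
spanning tree in arity $1$. This is a brace subalgebra: the weight zero
component of an operation involves only the weight zero components of its
arguments, and inserting $1$ into a normalized cochain gives zero. The
quotient $C(A)_M/C'$ is the reduced cochain complex of the tree, hence
acyclic. The restrictions to the loops define a morphism $C'\to B$. It is a
quasi-isomorphism by Lemma~\ref{l:hh}: in weight zero because the
$\eps_\ell$ form a basis of $H_1(Q,\bZ)$, and in the other weights
by~\eqref{e:res} and because $y_F=\eps_F$. Thus $C(\gL)\simeq B$, which
proves Corollary~\ref{c:model}.

The algebra $B$ depends only on $\chi(Q_\gL)$, $\phi_\gL(1,-)$ and
$\phi_\gL(0,-)$. Fibre products along surjections preserve
quasi-isomorphisms. So it remains to show that $T_m\simeq T_{2m}$,
compatibly with the maps to $K$, when $m$ is odd and $\ch K\ne2$.

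Let $\widetilde D$ have arrows $\alpha:1\to2$ and $\beta:2\to1$ of degree
$1-m$, with $\alpha\beta=\beta\alpha=0$. Map $C(\widetilde D)$ to $K$ by
restricting to the vertex $1$. Its weights are $-k(\alpha+\beta)$ for
$k\ge0$. Each weight space is spanned by four elementary cochains, with
values $e_1,e_2,\alpha,\beta$, and has two-dimensional cohomology by
Lemma~\ref{l:hh}. The invariants of the involution exchanging the two
vertices form a brace subalgebra isomorphic to $T_m$. They are a direct
summand of the complex, so $T_m\to C(\widetilde D)$ is a quasi-isomorphism.

By Lemma~\ref{l:regrade} we may now change the degrees to $|\alpha|=1$ and
$|\beta|=1-2m$. The suspended arrows are then even, as in $D_{2m}$, so the
braces involve no signs. In weight $-k(\alpha+\beta)$, let $z_k$ be the sum
of the two $E$-valued cochains and $v_k$ the $\beta$-valued one. They form a
basis of the cohomology, since a non-zero coboundary involves the
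$\alpha$-valued cochain. Counting the arguments equal to $\beta$ gives
\[
z_k\{v_{i_1},\dots,v_{i_j}\}=\binom kj z_{k+i_1+\dots+i_j},\qquad
v_k\{v_{i_1},\dots,v_{i_j}\}=\binom{k+1}j v_{k+i_1+\dots+i_j},
\]
while inserting any $z_i$ gives zero. The cup product with $z_i$ raises
indices by $i$, and $v_i\cup v_j=0$. The elements $t^k$ and
$t^{k+1}\partial$ of $T_{2m}$ obey the same formulas. This gives the
required quasi-isomorphism $T_{2m}\to C(\widetilde D)$.

\medskip
\noindent(ii)$\Rightarrow$(iii).
First we recover the data in (iii) from $H=\HH^*(\gL)$ when $\gL$ is not
exceptional. Let $\fm$ be the maximal graded ideal of $H$ and $\fn$ the span
of the homogeneous nilpotent elements. By~\eqref{e:res}
and~\eqref{e:orth}, the space $\fg=\fn\cap H^1$ is the Lie algebra spanned
by $\ft$ and the $y_F$ of degree $1$. It acts on $V=\fm/\fm^2$ and preserves
the image $U$ of $\fn$, and
\[
U=\ft\oplus\bigoplus_{n_F=1}Ky_F,\qquad V/U=\bigoplus_{n_F=0}Kx_F.
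\]
The graded composition factors of these $\fg$-modules are one-dimensional.
There are $1-\chi(Q_\gL)$ trivial ones of degree $1$, coming from $\ft$. In
addition, each face with $n_F\le1$ gives a factor of degree $\nu_Fm_F$,
whose character is $\nu_Fw_F$ on $\ft$ and is zero on the classes
$y_G\in\fg$.

A trivial factor of degree greater than $1$ occurs exactly when $\gL$ is
tight and $b=1$, and its degree then determines $\phi_\gL$. In all other
cases the characters $\nu_Fw_F$ are non-zero, so we read off
$\chi(Q_\gL)$ and $\phi_\gL(1,-)$ from $U$, and $\bar\phi_\gL$ from $V/U$.
Moreover, $\gL$ is tight exactly when these characters, listed with
multiplicity, are linearly dependent. Their only relation up to a scalar is
then $\sum_F\nu_F^{-1}(\nu_Fw_F)=0$. Normalizing it at a factor of $U$,
where $\nu_F=1$, we recover every $\nu_F$, hence every $m_F$, and so
$\phi_\gL$.

Finally, let $\gL$ be exceptional. The three exceptional invariants give
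different graded dimensions, so it suffices to show that $\gL'$ is
exceptional too. Suppose it is not. We have $\chi(Q_{\gL'})\le0$ since
$H\ne K$, and equality means $g=0$, $b=2$. If $\phi_\gL=2[1,1]$, then
$H=K\oplus H^1$ with $\dim H^1=3$ and $\dim[H^1,H^1]\ge2$. This forces
$\phi_{\gL'}(1,1)=2$ and $\chi(Q_{\gL'})=0$. In the other two cases
$\dim(\fn\cap H^1)=1$, so again $\chi(Q_{\gL'})=0$. One face of $\gL'$ has
type $(1,0)$ since $\dim H^0=2$, and the other has $n_F\le1$ since
$H^2\ne0$. Either way $\gL'$ is exceptional, a contradiction. \qed

\subsection*{Proof of Theorem~\ref{t:formal}: the formal cases}

Let $\ch K=0$. Put $L(A)=\bigoplus_wC(A)_w[1]$ and let $H$ be its
cohomology; we continue to use the degrees of $C(A)$. If $A$ replaces an
ungraded $\gL$ as in Lemma~\ref{l:graph}, then $m_F>0$ whenever $n_F=0$.
Only finitely many weights then contribute to each cohomology group, so
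$L(A)$ is quasi-isomorphic to $C(\gL)[1]$.

With these degrees, an $L_\infty$-morphism $\Phi$ from the graded Lie
algebra $H$ to $L(A)$ consists of graded symmetric $n$-linear maps $\Phi_n$
of degree $2-2n$ such that $d\Phi_n=O_n$. Here $O_n$ is the usual signed
sum over unshuffles of the terms
\[
[\Phi_i(\dots),\Phi_{n-i}(\dots)]\qquad\text{and}\qquad
\Phi_{n-1}([\cdot,\cdot],\dots),
\]
and its values are cocycles once the equations hold below $n$. Formality
means that there is such a $\Phi$ inducing the identity of $H$.

By Corollary~\ref{c:model} we may assume that $\gL$ is tight. Let it have
$p\ge1$ faces with $n_F=1$ and $q$ faces with $n_F=0$, of which $q'$ have
odd $m_F$. By~\eqref{e:euler},
\[
\kappa:=\sum_F\Bigl(m_F-\frac2{\nu_F}\Bigr)=4g-4+p+q'.
\]
Thus $\kappa\le-2$ exactly when $g=0$ and $p+q'\le2$. In that case
$\sum m_F=3p+2q-4$, and the faces with $n_F=0$ contribute at least $2q-q'$
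to this sum. For $p=1$ this leaves only (a). For $p=2$ it leaves (b), (c),
(d) and the case $q=0$. In the last case we may take for $A$ a graded
Kronecker algebra with space of arrows $W$. Then $L(A)$ is the complex
$E\to\Hom_K(W,W)$. The span of one vertex and $\mathrm{id}_W$ is an acyclic
ideal and the quotient has zero differential, so $L(A)$ is formal.

Assume now that $\kappa\ge-1$, and take $A$ standard. Put
$\fa=K1\oplus\ft$. If $b=1$, then $\fa$ and a cocycle representing $y_F$,
which has weight $0$ and odd degree, span a quasi-isomorphic abelian
subalgebra. So let $b\ge2$. Let $\Phi_1$ be the identity on $\fa$ and choose
homogeneous representatives of the other basis classes. We construct
weight-preserving maps $\Phi_n$ by induction, subject to two conditions:
\begin{enumerate}
\item[(A)] for $n\ge2$, the map $\Phi_n$ vanishes if an argument lies in
$\fa$;
\item[(B)] whenever $n_F=0$, the map $\rho_F\Phi_1$ has values in
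$T_{m_F}$, and $\rho_F\Phi_n=0$ for $n\ge2$.
\end{enumerate}
Given (A), the equations with an argument in $\fa$ say that the $\Phi_n$
are $\fa$-equivariant, which holds because they preserve weights.

So let $z=(z_1,\dots,z_n)$ be a tuple of basis classes attached to faces.
By symmetry we may assume that no class of odd degree is repeated. Let
$k_Fw_F$ be the total weight of the classes attached to $F$; there are at
most $k_F/\nu_F$ of them. Then $\Phi_n(z)$ must have weight $w=\sum k_Fw_F$
and degree $s=2+\sum(|z_i|-2)\ge2+\sum k_F(m_F-2/\nu_F)$. If $w=jw_G$ for a
face $G$, there is an $N\ge0$ with $k_G=N+j$ and $k_F=N$ for $F\ne G$, so
that
\begin{equation}\label{e:deg}
s\ge2+N\kappa+j\Bigl(m_G-\frac2{\nu_G}\Bigr).
\end{equation}
If $\kappa=-1$, then $g=0$ and $p+q'=3$. Reducing~\eqref{e:euler} modulo
$2$ shows that some face $F_1$ has $n_{F_1}=1$ and $m_{F_1}$ odd, whence
$k_{F_1}\le1$. Consequently $N\kappa\ge-1$ in Cases 2--4 below. Outside the
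four cases, $H_w=0$ and all $\rho_F$ vanish in weight $w$, so any primitive
of $O_n(z)$ will do.

\smallskip
\emph{Case 1: $w=jw_G$ with $n_G=0$ and $j\ge1$.}
We have $\rho_GO_n(z)=0$. For $n\ge3$ this follows from (B), and for $n=2$
it holds because $\rho_GO_2(z)$ is a coboundary lying in $T_{m_G}$.
By~\eqref{e:res} the kernel of $\rho_G$ is acyclic in weight $w$, so we can
choose $\Phi_n(z)$ in it. The other $\rho_F$ vanish in this weight.

\emph{Case 2: $w=-w_G$ with $n_G=0$.}
The space $C(D_{m_G})_w=K\eps$ lies in degree $1-m_G$,
whereas~\eqref{e:deg} gives $s\ge2-m_G$. So (B) is automatic, also for
$n=1$. Moreover $H_w=0$, unless we are also in Case 4.

\emph{Case 3: $w=0$.}
Here $s\ge1$, so $O_n(z)$ has degree at least $2$ and is a coboundary.
Condition (B) is automatic unless $s=1$.

\emph{Case 4: $w=w_G$ with $n_G=1$.}
The cocycle $O_n(z)$ has degree $s+1\ge m_G+1+N\kappa$. It is a coboundary
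unless this degree is $m_G$.

\smallskip
The two remaining difficulties occur only if $\kappa=-1$, $N=1$ and
equality holds in~\eqref{e:deg}. Then $q'=0$ and $p=3$. In Case 3 the tuple
is $z^\circ$, consisting of one class $y_F$ or $x_F$ for each face. In
Case 4 it is $(z^\circ,y_G)$ with $m_G$ even, so $G\ne F_1$. Having chosen
$\Phi_b$, we are free to add any $\tau\in\ft$ to $\Phi_b(z^\circ)$. This
changes
\[
\rho_F\Phi_b(z^\circ)\ \text{ by }\ -\langle\tau,w_F\rangle\,t\partial,
\qquad
O_{b+1}(z^\circ,y_G)\ \text{ by }\ \pm2\langle\tau,w_G\rangle\,\Phi_1(y_G),
\]
where we use that the entries of $(z^\circ,y_G)$ commute, by~\eqref{e:orth}.
The $w_F$ with $F\ne F_1$ are linearly independent. Hence a single choice
of $\tau$ achieves (B) for $z^\circ$ and makes all these
$O_{b+1}(z^\circ,y_G)$ coboundaries. This completes the induction.

\subsection*{Proof of Theorem~\ref{t:formal}: the four families}

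We first make formality compatible with the weights, using the Euler
derivation as in~\cite{Kaledin,Manetti}.

\begin{lemma}\label{l:weights}
If $L(A)$ is formal, then $\Phi$ can be chosen to preserve weights.
\end{lemma}

\begin{proof}
Homotopy transfer gives a minimal model on $H$, with a quasi-isomorphism
to $L(A)$, both preserving weights. Let $l=l_2+l_3+\cdots$ be its
codifferential, and $\cE$ the coderivation multiplying each word by its
length. Then $[\eta,\cE]=(k-1)\eta$ for a coderivation $\eta$ of arity $k$.
By formality $l$ is conjugate to $l_2$, so there is a coderivation
$\xi=\cE+\xi_2+\xi_3+\cdots$ with $[l,\xi]=l$. This equation persists if
each $\xi_k$ is replaced by its weight-preserving component. Successive
conjugations by $\exp(\pm\xi_k/(k-1))$ now turn $\xi$ into $\cE$. They turn
$l$ into a codifferential $l'$ with $[l',\cE]=l'$, that is, into $l_2$.
\end{proof}

Suppose that $\phi_\gL$ is in the list and that $C(\gL)[1]$ is formal. By
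Lemma~\ref{l:graph} we may take $A$ to have a loop $\eps_j$ at each of the
vertices $1,\dots,q$, arrows $\alpha_j:j\to j+1$, and relations
$\eps_j^2=\alpha_{j-1}\alpha_j=0$, as follows. In case (a) there is one
maximal path $\eps_1\alpha_1\cdots\alpha_{q-1}\eps_q$, and $\eps_1$ bounds
the face of type $(0,1)$. In the other cases the maximal paths are
$\alpha_0\eps_1\alpha_1\cdots\eps_q\alpha_q$ and a further arrow
$c:0\to q+1$.

Since $g=0$, Lemmas~\ref{l:regrade} and~\ref{l:weights} show that the
formality of $L(A)$ depends only on the parities of the $m_F$. Let
$J=\{1,\dots,q\}$ in case (b) and $J=\{2,\dots,q\}$ otherwise. We may then
regrade $A$ so that all $|\alpha_j|=1$, $|\eps_j|=-1$ for $j\in J$, and
\[
\text{(a)}\ \ |\eps_1|=0;\qquad
\text{(b)}\ \ |c|=1;\qquad
\text{(c), (d)}\ \ |\eps_1|=1,\ |c|=2 .
\]
Let $A'=eAe$, where $e$ is the sum of the vertices outside $J$. Let
$H'\subseteq H$ be spanned by $1$, the $\tau\in\ft$ killing $\eps_j$ for all
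$j\in J$, and the classes attached to the faces other than those bounded
by these loops. If $J\ne\varnothing$ then $b\ge3$, so~\eqref{e:orth} holds
and $H'$ is a Lie subalgebra.

\begin{lemma}\label{l:fill}
If $J\ne\varnothing$ and $L(A)$ is formal, there is an
$L_\infty$-quasi-isomorphism $H'\to L(A')$. In particular, $L(A')$ is
formal.
\end{lemma}

\begin{proof}
For $j\in J$, let $x_j$ be the graded derivation of $A$ sending $\eps_j$ to
$e_j$ and the other arrows to zero. It represents the class $x_F$ of the
corresponding face. The sum $x=\sum_{j\in J}x_j$ has square zero, so it is
a Maurer--Cartan element both in $L(A)$ and in $H$. Take $\Phi$ as in
Lemma~\ref{l:weights}. A cochain of weight $-\eps_{j_1}-\dots-\eps_{j_k}$,
with $k\ge1$ and all $j_i\in J$, has positive arity and hence degree at
least $k+1$. It follows that $\Phi_1(x)=x$ and $\Phi_k(x,\dots,x)=0$ for
$k\ge2$.

Define $\widehat L$ and $\widehat H$ by taking the product of the weight
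spaces within each coset of $\sum_{j\in J}\bZ\eps_j$, and the direct sum over
the cosets. On each coset, the function $-\sum_{j\in J}w(\eps_j)$ of the
weight is bounded below and defines a complete filtration. Twisting by $x$
gives an $L_\infty$-morphism $\Phi^x$ with components
$\sum_k\frac1{k!}\Phi_{k+n}(x,\dots,x,-)$. Consider
\[
H'\longrightarrow\bigl(\widehat H,[x,-]\bigr)
\xrightarrow{\ \Phi^x\ }\bigl(\widehat L,d+[x,-]\bigr)
\longrightarrow L(A').
\]
The first map is a quasi-isomorphism, because $x$ commutes with $H'$ and
$[x,x_F^k\theta_F]=\pm x_F^{k+1}$ for $k\ge0$ and the faces $F$ indexed by
$J$. The second is one, because it induces $\Phi_1$ on the associated
graded complexes.

The third map is restriction. It is a morphism since $x$ vanishes on
$A'$, in view of $\alpha_{j-1}\alpha_j=0$. It lands in $L(A')$ since each
coset contains at most one weight of $A'$. Filter its kernel by arity; this
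filtration is complete on each coset. The associated graded complex is
made of the complexes
\[
\Hom_K\bigl(e_{i_0}(A/E)e_{i_1}\otimes\dots\otimes e_{i_{n-1}}(A/E)e_{i_n},\
e_{i_0}Ae_{i_n}\bigr)
\]
with some $i_k\in J$, the differential being induced by $x$. For $j\in J$
the complexes $e_jAe_i$ and $e_iAe_j$ are contractible, as $x(\eps_j)=e_j$.
One of them is the target if all the $i_k$ are equal, and one of them is a
tensor factor of the source otherwise. So the kernel is acyclic.
\end{proof}

In case (b), $A'$ is a Kronecker algebra with both arrows of degree $1$, so
its cohomology contains $\mathfrak{pgl}_2$. But $H'$ is solvable
by~\eqref{e:orth}, contradicting Lemma~\ref{l:fill}. In the other cases the
lemma reduces us to $q=1$. Write $\eps=\eps_1$ and take $\Phi$ as in
Lemma~\ref{l:weights}.

In case (a) we have reached the dual numbers, the example of~\cite{Wong};
here is a direct argument. Put $y=\eps$ and $z=t^3\partial$. On cochains
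$[y,z]=\pm t^2\partial=\pm\frac12dt$, so $\Phi_2(y,z)=\pm t/2$, while
$\Phi_2(y,y)=0$ by its weight. Hence $O_3(y,y,z)=\pm[\eps,t]=\pm1$, which is
not a coboundary.

In cases (c) and (d) we twist once more and compare Lie algebras of
derivations, a method used in~\cite[\S6]{DTT}. Let $R$ be the tensor algebra
over $E$ on the duals $u^*$, of degree $1-|u|$, of the non-zero paths of
positive length. Its generators are
\begin{gather*}
t=\eps^*,\quad\beta_0=\alpha_0^*,\quad\beta_1=\alpha_1^*
\quad\text{in degree }0,\\
\beta_0'=(\alpha_0\eps)^*,\quad\beta_1'=(\eps\alpha_1)^*,\quad\gamma=c^*
\quad\text{in degree }-1,
\end{gather*}
and $\omega=(\alpha_0\eps\alpha_1)^*$ in degree $-2$. Cochains with values in
the radical are dual to $E$-linear derivations of $R$, the degree dropping
by one. The $E$-valued cochains form $Ke_0\oplus K[t]\oplus Ke_2$, in degree
$0$. After adjusting the signs of the generators, the multiplication of $A$
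is dual to the differential
\[
\beta_0'\mapsto\beta_0t,\qquad\beta_1'\mapsto t\beta_1,\qquad
\omega\mapsto\beta_0'\beta_1-\beta_0\beta_1'.
\]
The two classes $y_1,y_2$ are represented by the derivations
$\omega\mapsto\gamma$ and $\gamma\mapsto\beta_0\beta_1$, of weights
$w_1=\alpha_0+\eps+\alpha_1-c$ and $w_2=c-\alpha_0-\alpha_1$.

By~\eqref{e:orth}, $y=y_1+y_2$ is a Maurer--Cartan element of $H$. Twisting
$\Phi$ by $y$ involves only finite sums, since the $\eps$- and
$c$-coordinates of a weight are at most $1$. The Maurer--Cartan element
$\pi=\sum_{k\ge1}\frac1{k!}\Phi_k(y,\dots,y)$ is a derivation of degree $1$
with non-zero weights in $\bN w_1+\bN w_2$. The only such derivations are
the combinations of $y_1$, $y_2$, $\beta_0'\mapsto\beta_0$ and
$\beta_1'\mapsto\beta_1$. So the twisted differential of $R$ is
\begin{align*}
d_\pi\beta_0'&=\beta_0(t-\lambda_0),&d_\pi\gamma&=\mu_2\beta_0\beta_1,\\
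d_\pi\beta_1'&=(t-\lambda_1)\beta_1,&
d_\pi\omega&=\beta_0'\beta_1-\beta_0\beta_1'+\mu_1\gamma,
\end{align*}
with $\mu_1\mu_2\ne0$. The equation $d_\pi^2\omega=0$ gives
$\lambda_0-\lambda_1=\mu_1\mu_2\ne0$.

For $k\ge1$ let $v_k\in H^1$ be the class of weight $-k\eps$ restricting to
$t^{k+1}\partial$. It commutes with $y$, so $\xi_k=\Phi^y_1(v_k)$ is a
derivation of degree $0$ commuting with $d_\pi$. Put
$f_k=\xi_k(t)\in K[t]$. By weights, $f_k$ is monic of degree $k+1$. The
derivation $\xi_k$ multiplies $\beta_i$ and $\beta_i'$ by polynomials in $t$,
so evaluating $[d_\pi,\xi_k]=0$ on $\beta_0'$ and $\beta_1'$ gives
$f_k(\lambda_0)=f_k(\lambda_1)=0$. Coboundaries vanish on $t$, because
$e_1Re_1=K[t]$ is commutative and lies in degree $0$. Since $\Phi^y_1$
preserves brackets up to coboundaries,
\[
f_if_j'-f_jf_i'=(j-i)f_{i+j}.
\]
Translate $t$ so that $f_1=t^2-\lambda$ with $\lambda\ne0$, and write
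$f_2=(t+\mu)f_1$. The relations with $i=1$ give
\[
f_3=f_1^2,\qquad f_4=tf_1^2,\qquad f_5=(t^2-\lambda/3)f_1^2,
\]
whereas the relation with $(i,j)=(2,3)$ gives
$f_5=(t^2+2\mu t+\lambda)f_1^2$. Hence $\lambda=0$, a contradiction. (This
computation reflects one of Fialowski's non-trivial deformations of the Lie
algebra $t^2K[t]\partial$, see~\cite{Fialowski}.) Theorem~\ref{t:formal} is
proved. \qed

\begin{proof}[Proof of Corollaries~\ref{c:smooth} and~\ref{c:abelian}]
An algebra of finite global dimension has no cycle with full relations, so
no face with $n_F=0$, and is therefore not in the list. A dg Lie algebra is
homotopy abelian exactly when it is formal with abelian cohomology. If
$b\ge2$ and some $n_F\le1$, then $\ft$ acts non-trivially on the classes
attached to $F$. Otherwise $\gL$ is not in the list, and the bracket on
$\HH^*(\gL)$ vanishes by Lemma~\ref{l:hh} and~\eqref{e:orth}.
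\end{proof}

\end{document}
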